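\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\oo}{\mathfrak o}

\begin{document}

\title{Uniform regularity and low Mach number limit for the full compressible Navier--Stokes system with no-slip boundary and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low Mach number limit of a viscous, heat-conducting ideal gas in a smooth bounded domain of $\R^3$ with a no-slip isothermal wall. The initial data are large and ill-prepared, and the temperature may vary by an amount of order one. Sound waves then create oscillating boundary layers whose amplitude does not vanish with the Mach number. We show that the strong solution exists on a time interval independent of the Mach number and satisfies uniform estimates there. We also show that the wall damps all sound waves, whatever the shape of the domain, so that the solutions converge strongly to the unique solution of the zero Mach number system with a time-dependent thermodynamic pressure.

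\medskip
\noindent AMS: 35Q35, 35B25, 76N10
\end{abstract}

\section{Introduction and Main Results}

At Mach number $\e\in(0,1]$, the density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas satisfy
\begin{equation}\label{ns}
\begin{cases}
D\rho+\rho\dv u=0,\\
\rho Du+\e^{-2}\nabla p=Lu,\\
c_v\rho D\theta+p\dv u=\kappa\Delta\theta+\e^2\cS,
\end{cases}
\qquad x\in\Om,\ t>0.
\end{equation}
Here $\Om\subset\R^3$ is a smooth bounded connected domain, $D=\pa_t+u\cdot\nabla$, and
\[
p=\rho\theta,\qquad Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad
\cS=\tfrac\mu2|\nabla u+(\nabla u)^T|^2+\lambda|\dv u|^2 .
\]
The coefficients are constants with $\mu,\kappa,c_v>0$ and $2\mu+3\lambda\ge0$. We put $c_p=c_v+1$ and $\gamma=c_p/c_v$. The gas adheres to the wall, which is kept at a constant temperature:
\begin{equation}\label{bc}
u=0,\qquad\theta=1\qquad\text{on }\pa\Om .
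\end{equation}
The pressure is written as
\begin{equation}\label{defq}
p=P(t)\,e^{\e q},\qquad\int_\Om q\,dx=0 .
\end{equation}

We ask whether strong solutions exist on a time interval independent of $\e$, and whether they converge as $\e\to0$ to a solution of
\begin{equation}\label{lim}
\begin{cases}
\rho Du+\nabla\Pi=Lu,\qquad\rho=P(t)/\theta,\\
c_p\rho D\theta=\kappa\Delta\theta+P',\\
\gamma P\dv u=(\gamma-1)\kappa\Delta\theta-P',\qquad
P'=\dfrac{(\gamma-1)\kappa}{|\Om|}\displaystyle\int_\Om\Delta\theta\,dx,
\end{cases}
\end{equation}
with the boundary conditions \eqref{bc}. The data are called well-prepared if the time derivatives of $q$ and $u$ are initially bounded as $\e\to0$. General, or ill-prepared, data generate sound waves of amplitude one and frequency $1/\e$.

In the \emph{absence of boundaries}, the theory goes back to Klainerman and Majda \cite{KM}. Large variations of the entropy were treated by M\'etivier and Schochet \cite{MS1} for the Euler equations, and by Alazard \cite{Al} for the full Navier--Stokes equations. For ill-prepared data, convergence is proved there in the whole space, where sound disperses. On the torus the waves persist and interact with the temperature, and the identification of the limit is a well-known difficulty \cite{MS2,BDGL}.

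For \emph{isentropic} flows in a bounded domain, Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} studied weak solutions with the no-slip condition. They showed that a boundary layer of width $\sqrt\e$ damps the sound waves, provided the domain satisfies a condition related to Schiffer's conjecture. Strong solutions with the no-slip condition and well-prepared data were considered by Bessaih \cite{Be}. For ill-prepared data, Masmoudi, Rousset and Sun \cite{MRS} proved uniform conormal estimates under the Navier slip condition, for which the layer has amplitude $\sqrt\e$ and the velocity remains uniformly Lipschitz.

For the \emph{full} system in a bounded domain, the theory of weak solutions covers temperature variations of size $\e$; see Feireisl and Novotn\'y \cite{FN}, and Jiang and Masmoudi \cite{JM} for damping by viscous and thermal layers. Strong solutions under slip conditions were studied by Dou, Jiang and Ou \cite{DJO} for small temperature variations, by Ju and Ou \cite{JO} for large variations and well-prepared data, and by Sun \cite{Su}, who obtained uniform estimates for large variations and ill-prepared data.

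To our knowledge, neither uniform existence nor convergence is known for \eqref{ns}--\eqref{bc} with ill-prepared data and large temperature variations. The purpose of this paper is to prove both. The obstacle is that the acoustic boundary layer now has amplitude one. On the time scale $\e$ it is the strong layer of the linearized vanishing dissipation problem \cite{DJ}, and $\nabla u$ is expected to be of size $\e^{-1/2}$ in it. Thus the Lipschitz bounds used under slip conditions are not available. In the nonlinear inviscid limit, layers of this strength have been justified for analytic data \cite{WWZ}. Here we use only two derivatives of the data.

We now fix the setting. Write $L^rX=L^r(0,T;X)$, let $\|\cdot\|_s$ be the norm of $L^s(\Om)$, and $\|\cdot\|=\|\cdot\|_2$. Let $\cW^{r,s}$ be the space with norm
\[
\|\psi\|_{\cW^{r,s}}=\|\psi_t\|_{L^rL^s}+\|\psi\|_{L^rW^{2,s}} .
\]
The initial data may depend on $\e$. They satisfy $\rho_0=e^{\e q_0}/\theta_0$, $\int_\Om q_0\,dx=0$, and
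\begin{equation}\label{data}
\|q_0\|_{H^2}+\|u_0\|_{H^2}+\|\theta_0\|_{W^{2,6}}\le M,\qquad\theta_0\ge M^{-1},\qquad
(u_0,\theta_0)|_{\pa\Om}=(0,1).
\end{equation}
By a strong solution we mean one with $\rho,\theta>0$ and
\[
\begin{gathered}
\rho\in C([0,T];H^2),\qquad\rho_t\in C([0,T];H^1),\\
(u,\theta)\in C([0,T];H^2)\cap L^2H^3,\qquad(u_t,\theta_t)\in C([0,T];L^2)\cap L^2H^1 .
\end{gathered}
\]
For such a solution we set
\[
a=\e u_t,\qquad g=\dv u,\qquad\varphi=D\theta/\theta,
\]
and
\begin{align}\label{N}
\cN(T)={}&\|(a,g,\varphi)\|_{L^\infty L^2}+\|q\|_{L^\infty H^1}+\|(\rho,\theta,\e q,\e u)\|_{L^\infty H^2}+\|u\|_{L^8L^6}\notag\\
&+\|(a,g,\varphi,\theta_t)\|_{L^2H^1}+\|q\|_{L^2H^2}+\|(\theta,\e u)\|_{L^2H^3}.
\end{align}

\begin{theorem}[Uniform Regularity]\label{thm1}
For every $M\ge1$ there are $T_0,\e_0,C_1>0$ with the following property. If $0<\e\le\e_0$ and the data satisfy \eqref{data}, then \eqref{ns}--\eqref{bc} has a unique strong solution on $[0,T_0]$, and
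\[
C_1^{-1}\le\rho,\theta\le C_1,\qquad\cN(T_0)\le C_1 .
\]
Moreover, for each smooth vector field $Z$ tangent to $\pa\Om$, the conormal derivative $Z\cdot\nabla u$ is bounded in $L^3(\Om\times(0,T_0))$ independently of $\e$.
\end{theorem}

\begin{remark}
No smallness is assumed. The data need not satisfy the divergence constraint in \eqref{lim}, even approximately, and the only compatibility condition is that they satisfy \eqref{bc}.
\end{remark}

\begin{remark}
The constancy of the wall temperature is used in Lemma \ref{lem:adv}. A temperature gradient along the wall can amplify sound through the boundary layer, as is known in thermoacoustics \cite{Ro}. We make no claim in that case.
\end{remark}

Let us explain the proof. It starts from two observations of Y.~Wang \cite{Wa}, made for the vanishing dissipation limit under slip conditions. First, the pressure is better behaved than the density and the temperature, because its derivatives obey a strongly damped transport equation. (For the density, this damping goes back to Matsumura and Nishida \cite{MN}.) Second, the mass equation allows $p\dv u$ to be absorbed into the principal part of the temperature equation, which becomes
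\begin{equation}\label{wang}
c_p\rho D\theta-\kappa\Delta\theta=Dp+\e^2\cS .
\end{equation}
In our scaling, the first observation leads to a relaxation equation with rate $\e^{-2}$ for $q$ (Lemma \ref{lem:press}). The second shows that $\theta$ differs by $O(\e)$ from a function with uniformly bounded second derivatives (Lemma \ref{lem:split}).

The remaining steps are as follows. As in \cite{MS1,Al}, the fast variables are controlled through a time derivative. We use the energy of $(a,g,\varphi)$, in which all singular terms cancel; the use of a material derivative is in the spirit of Hoff \cite{Ho}. The only critical remainder involves $\nabla(u\cdot\nabla\theta)$. Since $\theta$ is constant on the wall, this term can be estimated by the splitting of $\theta$ and by conormal derivatives of $u$. We bound $u$ and these derivatives by transposition \cite{LM} against a backward Stokes problem. The singular pressure disappears in this step, and no time derivative of $\dv u$ is needed. In this way the boundary layer never has to be constructed.

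\medskip
We turn to the limit. A triple $(u,\theta,P)$ is called a solution of \eqref{lim}, \eqref{bc} on $[0,T]$ with data $(u_0,\theta_0)$ if the following hold.
\begin{itemize}
\item $u\in L^8L^6$, $\theta\in\cW^{8,6}$ and $P\in W^{1,8}(0,T)$, with $\theta,P>0$, $\theta|_{\pa\Om}=1$, $\theta(0)=\theta_0$ and $P(0)=1$.
\item The equations for $\theta$ and $P$ hold almost everywhere.
\item With $\rho=P/\theta$ and $g=[(\gamma-1)\kappa\Delta\theta-P']/(\gamma P)$,
\begin{equation}\label{weak}
\iint u\cdot(-\rho\psi_t-\mu\Delta\psi+\nabla\pi)=-\iint g\pi+\int_\Om\rho_0u_0\cdot\psi(0)+\iint\rho u\otimes u:\nabla\psi
\end{equation}
for all $\pi\in L^2H^1$ and all $\psi\in\cW^{2,2}$ with $\dv\psi=0$, $\psi|_{\pa\Om}=0$, $\psi(T)=0$.
\end{itemize}
Here $\iint$ is the integral over $\Om\times(0,T)$. Identity \eqref{weak} contains the momentum equation, the constraint $\dv u=g$, and the no-slip condition. The mass equation follows from the other equations.

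\begin{theorem}[Low Mach Number Limit]\label{thm2}
Let $(\rho^\e,u^\e,\theta^\e)$ be the solutions of Theorem \ref{thm1}, and suppose that $(u_0^\e,\theta_0^\e)\to(u_0,\theta_0)$ in $L^2(\Om)$. Then \eqref{lim}, \eqref{bc} has a unique solution $(u,\theta,P)$ on $[0,T_0]$ with data $(u_0,\theta_0)$, and as $\e\to0$,
\begin{gather*}
(\rho^\e,\theta^\e,P^\e)\to(\rho,\theta,P)\ \text{ uniformly},\qquad\theta^\e\to\theta\ \text{ in }L^2H^2,\\
q^\e\to0\ \text{ in }L^2H^1,\qquad(u^\e,\dv u^\e)\to(u,\dv u)\ \text{ in }L^2L^2 .
\end{gather*}
In addition, $\int\chi(t)u(t)\,dt\in H^1_0(\Om)$ for every $\chi\in C^1_c(0,T_0)$.
\end{theorem}

\begin{remark}
No condition is imposed on the shape of $\Om$ or on the spectrum of the acoustic operator, which varies in time with $\theta$. An undamped mode would have vanishing Dirichlet and Neumann data, and this is impossible. Damping by the wall was found in \cite{DGLM,JM} for a constant background state. Our argument is by compactness and gives no rate of convergence.
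\end{remark}

Section 2 lists the known results that we use. Section 3 contains the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5. The estimate for the relaxation equation is proved in the Appendix.

\medskip
\noindent\textbf{Notations.} Constants $C$ depend only on $M$, $\Om$ and the coefficients in \eqref{ns}. Constants $C_K$ may also depend on the number $K$ of Section 3. We write $\oo$ for any quantity bounded by $C_K(T+\e)^\beta$ with some absolute $\beta>0$. Always $T\le1$.

\section{Preliminaries}

The local theory for fixed $\e$ is due to Valli and Zaj\c{a}czkowski \cite{VZ}.

\begin{proposition}\label{prop:loc}
Let $(\rho_0,u_0,\theta_0)\in H^2$ satisfy \eqref{bc}, with $\rho_0,\theta_0>0$ on $\overline\Om$. Then \eqref{ns}--\eqref{bc} has a unique local strong solution. Its time of existence is bounded below in terms of $\e$, the $H^2$ norm of the data, and the lower bounds of $\rho_0$ and $\theta_0$.
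\end{proposition}

Next we recall maximal regularity for the backward problems
\begin{gather}
-\rho\psi_t-\mu\Delta\psi+\nabla\pi=h,\quad\dv\psi=0,\quad\psi|_{\pa\Om}=0,\quad\psi(T)=0,\quad\int_\Om\pi\,dx=0,\label{stokes}\\
-c_p\rho\psi_t-\kappa\Delta\psi=h,\quad\psi|_{\pa\Om}=0,\quad\psi(T)=0.\label{heat}
\end{gather}

\begin{proposition}\label{prop:max}
Let $1<r<\infty$ and $1<s\le6$. Let $\rho_*(x)>0$ satisfy $\|\rho_*\|_{W^{1,6}}+\|1/\rho_*\|_\infty\le B$. There are $\eta,C'>0$, depending on $r,s,B$ but not on $T\le1$, with the following property. If $|\rho-\rho_*|\le\eta$ on $\Om\times(0,T)$ and $h\in L^rL^s$, then \eqref{stokes} has a unique solution with
\[
\|\psi\|_{\cW^{r,s}}+\|\pi\|_{L^rW^{1,s}}\le C'\|h\|_{L^rL^s}.
\]
The same holds for \eqref{heat}, without $\pi$, and for the corresponding forward problems.
\end{proposition}

For $\rho=\rho_*$, see Danchin \cite{Da} for \eqref{stokes} and \cite{DHP} for \eqref{heat}. The general case follows by moving $(\rho-\rho_*)\psi_t$ to the right-hand side. This perturbation argument also gives uniformity in $\rho_*$, since bounded sets of $W^{1,6}$ are precompact in $C(\overline\Om)$.

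We use the standard $H^k$ regularity theory for the Dirichlet problem for strongly elliptic systems and for the stationary Stokes system with prescribed divergence \cite{Ga}. We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_\infty^2+\|\nabla v\|_3^2\le C\|v\|_6\|v\|_{H^2},\qquad
\|v\|_3^2\le C\|v\|\|v\|_{H^1},\qquad\|v\|_4^4\le C\|v\|\|v\|_{H^1}^3,\\
\|\nabla v\|_4^2\le C\|v\|_6\|v\|_{W^{2,3}},\qquad\|\nabla v\|_6^2\le C\|v\|_6\|v\|_{W^{2,6}},\qquad
\|\nabla v\|_{3/2}^4\le C\|v\|_{6/5}\|v\|_{W^{2,6/5}}^3 .
\end{gathered}
\end{equation}
If $\psi$ vanishes at $t=0$ or at $t=T$, then, with $C$ independent of $T$,
\begin{gather}
\|\psi\|_{L^\infty L^{6/5}}+\|\nabla\psi\|_{L^{4/3}L^{3/2}}\le CT^{1/8}\|\psi\|_{\cW^{8/7,6/5}},\label{emb1}\\
\|\psi\|_{L^\infty H^1}+\|\nabla\psi\|_{L^4L^3}\le C\|\psi\|_{\cW^{2,2}},\qquad
\|\psi\|_{L^\infty W^{1,\infty}}\le C\|\psi\|_{\cW^{8,6}}.\label{emb2}
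\end{gather}
Inequality \eqref{emb1} follows from H\"older's inequality and the last inequality in \eqref{GN}. For \eqref{emb2}, recall that the trace spaces are $H^1$ and $B^{7/4}_{6,8}\subset C^1$.

Finally, fix an extension operator $E$ that is bounded from $H^k(\Om)$ to $H^k(\R^3)$ for $0\le k\le3$. Put $(v,w)_*=(Ev,Ew)_{H^1(\R^3)}$, and let $Jv$ be the restriction to $\Om$ of the mollification of $Ev$ at scale $\e$. Then $(v,v)_*$ is equivalent to $\|v\|_{H^1}^2$, the operator $J$ is uniformly bounded on $H^k$, and
\begin{equation}\label{ext}
|(v,w)_*|\le C\|v\|\|w\|_{H^2},\quad
\|v-Jv\|_{H^k}\le C\e\|v\|_{H^{k+1}},\quad\e\|Jv\|_{H^{k+1}}\le C\|v\|_{H^k}\quad(k\le2).
\end{equation}

\section{A priori Estimates}

Choose $C_*$, depending only on $M$ and $\Om$, such that $C_*^{-1}\le\rho_0,\theta_0\le C_*$ for all data satisfying \eqref{data}. This section is devoted to the following result.

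\begin{theorem}\label{thm3}
There is a constant $C_0$ such that for every $K\ge1$ there is $T_K>0$ with the following property. Let $T,\e\le T_K$, and let a strong solution on $[0,T]$ with data \eqref{data} satisfy
\begin{equation}\label{hyp}
\cN(T)\le K,\qquad(2C_*)^{-1}\le\rho,\theta\le2C_* .
\end{equation}
Then $\cN(T)\le C_0$ and $\frac23C_*^{-1}\le\rho,\theta\le\frac32C_*$. The constant $C_0$ does not depend on $K$.
\end{theorem}

We assume \eqref{hyp} throughout the section. We decrease $T_K$ finitely many times, so that each quantity $\oo$ is as small as needed. With $m=P'/P$, the system \eqref{ns} gives
\begin{align}
\varphi-g&=m+\e Dq,\label{A}\\
p(c_v\varphi+g)&=\kappa\Delta\theta+\e^2\cS,\label{B}\\
c_p\rho D\theta-\kappa\Delta\theta&=p(m+\e Dq)+\e^2\cS,\label{C}\\
\e Lu&=P\nabla q+f,\qquad f=\rho a+\e\rho u\cdot\nabla u+(p-P)\nabla q.\label{D}
\end{align}
Equation \eqref{C} is \eqref{wang}. Note also that $\e g_t=\dv a$, and that $a$ and $\varphi$ vanish on $\pa\Om$.

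\subsection{Estimates for the Lower Order Terms}

\begin{lemma}\label{lem:low}
For $t\in[0,T]$,
\begin{gather}
\|u\|_\infty+\|\nabla u\|_3\le C_K\e^{-1/2}\|u\|_6^{1/2},\label{l1}\\
\|(\e u,\,p-P)\|_\infty+\|(\e\nabla u,\nabla p)\|_3+\|(\e u\cdot\nabla q,\,\e^2\cS,\,f-\rho a)\|\le C_K\e^{1/5},\label{l2}\\
|m|+\|(p_t,\e q_t)\|\le C_K,\qquad\|(\rho_t,\theta_t)\|\le C_K(1+\|u\|_6),\label{l3}\\
|P-1|+\|(\rho-\rho_0,\theta-\theta_0)\|_\infty\le\oo.\label{l4}
\end{gather}
Furthermore,
\begin{equation}\label{l5}
\|(\e u\cdot\nabla q,\,\e^2\cS)\|_{L^2H^1}\le\oo,\qquad\|f\|_{L^2H^1}\le C\|a\|_{L^2H^1}+\oo .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{l1} follows from \eqref{GN}. Integrating $\frac d{dt}\|u\|_6^5\le5\e^{-1}\|u\|_6^4\|a\|_6$ gives $\|u\|_6\le C_K\e^{-1/5}$. Hence
\[
\|\e u\|_\infty+\|\e\nabla u\|_3\le C_K\e^{2/5},\qquad
\e\|u\cdot\nabla u\|\le C_K\e^{1/2}\|u\|_6^{3/2}\le C_K\e^{1/5}.
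\]
Also $\|\e q\|_\infty+\|\e\nabla q\|_3\le C_K\e^{1/2}$ by \eqref{GN}, and $\|\e^2\cS\|\le C\|\e\nabla u\|_3\|\e\nabla u\|_6$. This proves \eqref{l2}.

Since $\int_\Om q_t\,dx=0$, equation \eqref{A} shows that $m$ is the mean value of $\varphi-g-\e u\cdot\nabla q$. Now \eqref{l3} follows from \eqref{A} and the identities
\begin{equation}\label{dt}
p_t=p(\varphi-g-\e u\cdot\nabla q),\qquad\rho_t=-\rho g-u\cdot\nabla\rho,\qquad\theta_t=\theta\varphi-u\cdot\nabla\theta .
\end{equation}
Integrating in time and interpolating with the $H^2$ bounds gives \eqref{l4}.

The first estimate in \eqref{l5}, and the bound $\|(p-P)\nabla q\|_{L^2H^1}\le\oo$, follow from \eqref{l2} and the $L^2_t$ bounds on $\|q\|_{H^2}$ and $\|\e u\|_{H^3}$. Finally, \eqref{GN} gives
\[
\|\rho a\|_{H^1}\le C\|a\|_{H^1}+C_K\|a\|_{H^1}^{1/2},\qquad
\|\e\rho u\cdot\nabla u\|_{H^1}\le C_K\|u\|_6\big(1+\|\e u\|_{H^3}^{1/2}\big).
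\]
The terms with $C_K$ are bounded in $L^{8/3}(0,T)$, so their $L^2(0,T)$ norms are $\oo$.
\end{proof}

By \eqref{l4}, Proposition \ref{prop:max} applies to $\rho$, with $\rho_*=\rho_0$, for the finitely many exponents used below.

\subsection{Conormal Estimates for $u$}

If the momentum equation is tested with a divergence-free field vanishing on $\pa\Om$, the terms $\e^{-2}\nabla p$ and $\nabla\dv u$ drop out. Since $u|_{\pa\Om}=0$, integration by parts shows that \eqref{weak} holds for the solution of \eqref{ns}, with its own $\rho$ and $g=\dv u$.

\begin{lemma}\label{lem:u}
We have $\|u\|_{L^8L^6}\le\oo$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\Om\times(0,T))$ with $\|h\|_{L^{8/7}L^{6/5}}\le1$, and let $(\psi,\pi)$ solve \eqref{stokes}. Since $W^{1,6/5}\subset L^2$, identity \eqref{weak} and estimate \eqref{emb1} give
\[
\Big|\iint u\cdot h\Big|\le\|g\|_{L^8L^2}\|\pi\|_{L^{8/7}L^2}+C\|u_0\|_6\|\psi(0)\|_{6/5}
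+C\|u\|_{L^8L^6}^2\|\nabla\psi\|_{L^{4/3}L^{3/2}}\le C_KT^{1/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:con}
Let $Z$ be a smooth vector field tangent to $\pa\Om$. Then $\|Z\cdot\nabla u\|_{L^3L^3}\le C_K$, where the constant also depends on $Z$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\Om\times(0,T))$ with $\|h\|_{L^{3/2}L^{3/2}}\le1$, and let $(\psi,\pi)$ solve \eqref{stokes}. The field
\[
\tilde\psi=\operatorname{curl}(\psi\times Z)=Z\cdot\nabla\psi-\psi\cdot\nabla Z+\psi\dv Z
\]
is divergence-free and belongs to $L^2H^1_0$. Therefore
\begin{equation}\label{c1}
\iint\big[(\rho u)_t-\mu\Delta u\big]\cdot\tilde\psi=\iint\rho u\otimes u:\nabla\tilde\psi .
\end{equation}
Put $\Lambda v=Z\cdot\nabla v+\sum_kv_k\nabla Z_k$. Then $\int_\Om v\cdot\tilde\psi=-\int_\Om\psi\cdot\Lambda v$ for $v\in H^1$. The field $w=\Lambda u$ vanishes on $\pa\Om$, and
\[
\Lambda(\rho u)=\rho w+(Z\cdot\nabla\rho)u,\qquad\Lambda\Delta u=\Delta w+R_2u,\qquad\dv w=Z\cdot\nabla g+R_1u,
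\]
where $R_j$ is a differential operator of order $j$ with smooth coefficients. We insert these formulas in \eqref{c1}, integrate by parts, and use $\rho\psi_t+\mu\Delta\psi=\nabla\pi-h$. There are no terms on $\pa\Om$, because $u$, $w$ and $\psi$ vanish there and $Z$ is tangent. We obtain
\begin{align*}
\iint w\cdot h={}&\iint\big[g\dv(\pi Z)-u\cdot R_1^*\pi+\mu\,u\cdot R_2^*\psi+(Z\cdot\nabla\rho)\,u\cdot\psi_t-\rho u\otimes u:\nabla\tilde\psi\big]\\
&+\int_\Om\Lambda(\rho_0u_0)\cdot\psi(0).
\end{align*}
By \eqref{hyp} and \eqref{GN}, the functions $g$, $u$, $|\nabla\rho||u|$ and $|u|^2$ are bounded by $C_K$ in $L^3L^3$. Also $\|\Lambda(\rho_0u_0)\|_3\le C$. Proposition \ref{prop:max} with $r=s=3/2$ bounds the right-hand side by $C_K$. Hence $\|w\|_{L^3L^3}\le C_K$, and the lemma follows.
\end{proof}

\subsection{Estimates for $u\cdot\nabla\theta$}

We split the temperature according to the two parts of $Dp$ in \eqref{C}.

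\begin{lemma}\label{lem:split}
We have $\theta=\Theta+\e z$, where $\Theta|_{\pa\Om}=1$ and
\[
\|\Theta\|_{\cW^{8,6}}+\|\nabla\Theta\|_{L^\infty L^\infty}+\|z\|_{L^8L^6}\le C_K .
\]
\end{lemma}

\begin{proof}
Define $\Theta$ by
\[
c_p\rho D\Theta-\kappa\Delta\Theta=pm,\qquad\Theta|_{\pa\Om}=1,\qquad\Theta(0)=\theta_0 .
\]
The function $\Theta-\theta_0$ has zero initial and boundary values. Its source $pm+\kappa\Delta\theta_0-c_p\rho u\cdot\nabla\theta_0$ is bounded by $C_K$ in $L^8L^6$. By Lemma \ref{lem:u} and \eqref{emb2}, the drift $\rho u\cdot\nabla$ has norm $\oo$ as a map from $\{\psi\in\cW^{8,6}:\psi(0)=0\}$ to $L^8L^6$. So Proposition \ref{prop:max} gives the existence of $\Theta$ and its bounds.

By \eqref{C}, the function $z=(\theta-\Theta)/\e$ has zero initial and boundary values and solves
\[
c_p\rho Dz-\kappa\Delta z=pDq+\e\cS .
\]
Given $h$ with $\|h\|_{L^{8/7}L^{6/5}}\le1$, solve
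\[
-c_p\rho D\psi-\kappa\Delta\psi=h,\qquad\psi|_{\pa\Om}=0,\qquad\psi(T)=0 .
\]
The drift is again a small perturbation, since
$\|u\cdot\nabla\psi\|_{L^{8/7}L^{6/5}}\le\|u\|_{L^8L^6}\|\nabla\psi\|_{L^{4/3}L^{3/2}}$ and \eqref{emb1} holds. Thus $\|\psi\|_{\cW^{8/7,6/5}}+\|D\psi\|_{L^{8/7}L^{6/5}}\le C$. The mass equation allows us to integrate $\rho D$ by parts, and $\rho D(\theta\psi)=p(D\psi+\varphi\psi)$. Hence
\[
\iint zh=\iint(pDq+\e\cS)\psi=-\int_\Om p_0q_0\psi(0)-\iint pq\,(D\psi+\varphi\psi)+\iint\e\cS\psi .
\]
Here $q$ is bounded in $L^\infty L^6$ and $q\varphi$ in $L^\infty L^{3/2}$. By \eqref{l1}, $\|\e\cS\|_{3/2}\le C_K\|u\|_6$. Since $\psi$ is bounded in $L^{8/7}L^3$, the right-hand side is at most $C_K$.
\end{proof}

\begin{lemma}\label{lem:adv}
We have $\|u\cdot\nabla\theta\|_{L^2H^1}\le\oo$.
\end{lemma}

\begin{proof}
The function $u\cdot\nabla\theta$ vanishes on $\pa\Om$, so it suffices to estimate
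\[
\pa_j(u\cdot\nabla\theta)=u\cdot\nabla\pa_j\theta+\pa_ju\cdot\nabla(\theta-\Theta)+\pa_ju\cdot\nabla\Theta .
\]
We show that each term is bounded by $C_K$ in $L^rL^2$ for some $r>2$.

The first term is bounded in $L^2(\Om)$ by $C_K\|u\|_6\|\theta\|_{H^3}^{1/2}$. For the second, \eqref{l1} and \eqref{GN} give
\[
\|\nabla u\|_3\|\nabla(\theta-\Theta)\|_6\le C_K\,\e^{-1/2}\|u\|_6^{1/2}\cdot\e^{1/2}\|z\|_6^{1/2}\big(\|\theta\|_{H^3}+\|\Theta\|_{W^{2,6}}\big)^{1/2}.
\]
The powers of $\e$ cancel, and both bounds lie in $L^{8/3}(0,T)$.

For the third term, let $N$ be a smooth extension of the unit normal, and let $d$ be a smooth function comparable to the distance to $\pa\Om$. The operators
\[
Z_j=\pa_j-N_j\pa_N\quad(j=1,2,3),\qquad Z_4=d\,\pa_N,\qquad\text{where }\pa_N=N\cdot\nabla,
\]
are tangent to $\pa\Om$. Since $N\cdot\pa_Nu=g-\sum_{k\le3}Z_ku_k$, we have
\[
\pa_ju\cdot\nabla\Theta=Z_ju\cdot\nabla\Theta+N_j\Big(g-\sum_{k\le3}Z_ku_k\Big)\pa_N\Theta+N_j\sum_{k\le3}Z_4u_k\,\frac{Z_k\Theta}{d}.
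\]
As $\Theta$ is constant on $\pa\Om$, the functions $Z_k\Theta$ vanish there. Hardy's inequality gives $\|Z_k\Theta/d\|_6\le C\|\Theta\|_{W^{2,6}}$. By Lemmas \ref{lem:con} and \ref{lem:split}, each product has one factor bounded in $L^3L^3$ and one bounded in $L^8L^6$. It is therefore bounded in $L^{24/11}L^2$.
\end{proof}

\subsection{Energy Estimates for $a$, $g$ and $\varphi$}

\begin{lemma}\label{lem:en}
We have
\begin{equation}\label{en}
\|(a,g,\varphi)\|_{L^\infty L^2}+\|(a,\varphi,\theta_t)\|_{L^2H^1}+\|\theta\|_{L^\infty H^2}+\|m\|_{L^\infty}\le C .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate the momentum equation in $t$ and test it with $\e^2u_t$. We differentiate \eqref{B} in $t$ and test it with $\varphi$. Both differentiated equations hold in $L^2H^{-1}$, and $a,\varphi\in L^2H^1_0$, so this is legitimate. The results are
\begin{align*}
\frac12\frac d{dt}\int\rho|a|^2+\mu\|\nabla a\|^2&+(\mu+\lambda)\|\dv a\|^2-\int p_tg_t\\
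&=-\int\big[\rho_t|a|^2+\rho(a\cdot\nabla u)\cdot a+\e\rho_t(u\cdot\nabla u)\cdot a\big],\\
\frac{c_v}2\frac d{dt}\int p\varphi^2+\int p\varphi g_t+\kappa\int\nabla\theta_t\cdot\nabla\varphi
&=-\int p_t\Big(\frac{c_v}2\varphi^2+g\varphi\Big)+\e^2\int\cS_t\varphi .
\end{align*}
By \eqref{dt},
\[
-\int p_tg_t=-\int p\varphi g_t+\frac12\frac d{dt}\int pg^2-\frac12\int p_tg^2+\int p\,(u\cdot\nabla q)\dv a .
\]
The singular terms $\int p\varphi g_t$ cancel in the sum. Using $\theta_t=\theta\varphi-u\cdot\nabla\theta$, we find
\begin{equation}\label{en2}
\frac12\frac d{dt}\int\big(\rho|a|^2+pg^2+c_vp\varphi^2\big)+\mu\|\nabla a\|^2+\kappa\int\theta|\nabla\varphi|^2
\le\kappa\int\nabla(u\cdot\nabla\theta)\cdot\nabla\varphi+R,
\end{equation}
where
\begin{align*}
R={}&-\int\big[\rho_t|a|^2+\rho(a\cdot\nabla u)\cdot a+\e\rho_t(u\cdot\nabla u)\cdot a+p\,(u\cdot\nabla q)\dv a\big]\\
&+\frac12\int p_t\big(g^2-2g\varphi-c_v\varphi^2\big)+\int\big(\e^2\cS_t\varphi-\kappa\varphi\nabla\theta\cdot\nabla\varphi\big).
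\end{align*}

Put $U=1+\|u\|_6$ and $Y=1+\|(a,g,\varphi,\nabla q)\|_{H^1}$. These are bounded by $C_K$ in $L^8(0,T)$ and $L^2(0,T)$, respectively. By \eqref{GN}, each of the functions $v=a,g,\varphi,\nabla q$ satisfies $\|v\|_3\le C_KY^{1/2}$ and $\|v\|_4^2\le C_KY^{3/2}$. In the second term of $R$ we move the derivative off $u$:
\[
\Big|\int\rho(a\cdot\nabla u)\cdot a\Big|\le C\|u\|_6\|a\|_3\big(\|\nabla a\|+\|\nabla\rho\|_6\|a\|_3\big)\le C_KUY^{3/2}.
\]
With \eqref{l3} and $\|\e\nabla u\|_6\le C_K$, the other terms satisfy
\begin{align*}
\int|\rho_t||a|^2+\int|p_t|(g^2+\varphi^2)&\le C_KU\|(a,g,\varphi)\|_4^2\le C_KUY^{3/2},\\
\e\int|\rho_t||u||\nabla u||a|&\le\|\rho_t\|\|u\|_6\|\e\nabla u\|_6\|a\|_6\le C_KU^2Y,\\
\int|u||\nabla q||\nabla a|&\le\|u\|_6\|\nabla q\|_3\|\nabla a\|\le C_KUY^{3/2},\\
\int\big(\e^2|\cS_t|+|\nabla\theta||\nabla\varphi|\big)|\varphi|&\le C\big(\|\e\nabla u\|_6+\|\nabla\theta\|_6\big)Y\|\varphi\|_3\le C_KY^{3/2}.
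\end{align*}
Thus $\int_0^T|R|\,dt\le C_KT^{1/8}$. The first term on the right of \eqref{en2} has time integral $\oo$ by Lemma \ref{lem:adv}. The initial energy is at most $C$, by \eqref{data}, \eqref{B} and \eqref{D}. This bounds $(a,g,\varphi)$ in $L^\infty L^2$ and $(a,\varphi)$ in $L^2H^1$.

The bound on $\theta$ now follows from \eqref{B} and \eqref{l2}. The bound on $\theta_t$ follows from \eqref{dt} and Lemma \ref{lem:adv}. Finally, $m$ is the mean value of $\varphi-g-\e u\cdot\nabla q$.
\end{proof}

\subsection{Estimates for the Pressure and the Higher Derivatives}

Let $L^{-1}$ be the inverse of $L$ with the Dirichlet condition. Let $X^k=H^k(\Om)/\R$, with norm $\|Q\|_{X^k}=\|\nabla Q\|_{H^{k-1}}$, and put
\[
\cA Q=\dv L^{-1}\nabla Q .
\]
By elliptic regularity, $\cA$ is bounded on $X^1$ and on $X^2$.

\begin{lemma}\label{lem:press}
We have
\[
\|q\|_{L^\infty H^1}+\|(\rho,\e q,\e u)\|_{L^\infty H^2}+\|g\|_{L^2H^1}+\|q\|_{L^2H^2}+\|(\theta,\e u)\|_{L^2H^3}\le C .
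\]
\end{lemma}

\begin{proof}
Put $\mathcal X=\|\e q\|_{L^\infty H^2}+\|q\|_{L^2H^2}+\|\e u\|_{L^2H^3}$.

\emph{Step 1: the relaxation equation.} Let $\vartheta=\ln\theta$. By \eqref{en},
\[
\|\vartheta\|_{L^\infty H^2}+\|\vartheta_t\|_{L^2H^1}\le C,\qquad\|\vartheta\|_{H^3}\le C\|\theta\|_{H^3}.
\]
To avoid taking two derivatives of $\varphi$, we modify the pressure slightly and set
\[
Q=q-\e^{-1}(\vartheta-J\vartheta)=\e^{-1}(\ln\rho+J\vartheta-\ln P).
\]
Then $\e DQ=-g+DJ\vartheta-m$. From \eqref{D} we get $\e g=P\cA q+\dv L^{-1}f$. Hence, modulo constants,
\[
\e^2DQ+P\cA Q=h,\qquad h=\e J\vartheta_t+\e u\cdot\nabla J\vartheta-\e^{-1}P\cA(\vartheta-J\vartheta)-\dv L^{-1}f .
\]
By \eqref{GN} and \eqref{l2},
\[
\|\e u\cdot\nabla J\vartheta\|_{H^2}\le C\|\e u\|_\infty\|\vartheta\|_{H^3}+C\|\e u\|_{H^2}\|\vartheta\|_{H^2}^{1/2}\|\vartheta\|_{H^3}^{1/2},
\]
and the $L^2(0,T)$ norm of the right-hand side is $\oo$. Together with \eqref{ext}, \eqref{l5} and \eqref{en}, this gives
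\[
\|h\|_{L^2X^2}\le C+C\|\theta\|_{L^2H^3}.
\]

We apply Lemma \ref{lem:relax}. By \eqref{ext}, we have $\|Q\|_{X^1}+\e\|Q\|_{X^2}\le C_K$ and $\e\|Q(0)\|_{X^2}\le C$. So the quantity $\mathcal B$ of that lemma satisfies
\[
\e^2\mathcal B\le C_K\big(\|\e u\|_{H^3}^{1/2}+\e^{1/2}\|\e u\|_{H^3}\big),\qquad\|\e^2\mathcal B\|_{L^2(0,T)}\le\oo .
\]
We return from $Q$ to $q$ by \eqref{ext}, and use $\|\e u\|_{H^3}\le C\|q\|_{H^2}+C\|f\|_{H^1}$, which follows from \eqref{D}. The result is $\mathcal X\le C+C\|\theta\|_{L^2H^3}$. Elliptic regularity in \eqref{B}, with \eqref{l2} and \eqref{l5}, then gives
\begin{equation}\label{p1}
\|\theta\|_{L^2H^3}+\mathcal X\le C+C\|g\|_{L^2H^1}.
\end{equation}

\emph{Step 2: the divergence.} By \eqref{A}, $g=G-\e q_t$, where $G=\varphi-m-\e u\cdot\nabla q$ is bounded by $C$ in $L^2H^1$. Integrating by parts in time, we get
\[
\int_0^T(g,g)_*\,dt=\int_0^T(g,G)_*\,dt-(g,\e q)_*\Big|_0^T+\int_0^T(\dv a,q)_*\,dt .
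\]
By \eqref{ext} and \eqref{en}, this gives $\|g\|_{L^2H^1}^2\le C+C\mathcal X$. With \eqref{p1} we obtain $\mathcal X\le C+C\mathcal X^{1/2}$. Hence $\mathcal X$, $\|g\|_{L^2H^1}$ and $\|\theta\|_{L^2H^3}$ are bounded by $C$.

\emph{Step 3: bounds pointwise in time.} Since $\frac d{dt}(\e g,\e g)_*=2(\dv a,\e g)_*\le C\|\nabla a\|\|\e u\|_{H^3}$, we have $\|\e g\|_{L^\infty H^1}\le C$. Write \eqref{D} as the stationary Stokes system
\[
-\mu\Delta(\e u)+\nabla\big(Pq-(\mu+\lambda)\e g\big)=-f,\qquad\dv(\e u)=\e g,\qquad u|_{\pa\Om}=0 .
\]
It gives $\|\e u\|_{H^2}+\|q\|_{H^1}\le C\|f\|+C\|\e g\|_{H^1}\le C$. Finally, $\rho=Pe^{\e q}/\theta$ is bounded by $C$ in $L^\infty H^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Every term of $\cN(T)$ is estimated in Lemma \ref{lem:u}, \ref{lem:en} or \ref{lem:press}. These bounds do not depend on $K$ once $T_K$ is small. The pointwise bounds on $\rho$ and $\theta$ follow from \eqref{l4}.\qed

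\section{Proof of Theorem \ref{thm1}}

By \eqref{data}, \eqref{B} and \eqref{D}, the value $\cN(0)$ is bounded independently of $\e$. Enlarge $C_0$ so that $C_0\ge\max\{1,\cN(0)\}$ for all admissible data. Take $K=2C_0$ and $T_0=\e_0=T_K$.

For $\e\le\e_0$, Proposition \ref{prop:loc} gives a strong solution on a maximal interval $[0,T^\e)$. The function $\cN$ is continuous there, and \eqref{hyp} holds for small $T$. Theorem \ref{thm3} improves \eqref{hyp} strictly whenever it holds with $T\le T_0$. By continuity, its conclusion holds for all $T\le T_0$ with $T<T^\e$.

For fixed $\e$, this bounds $(\rho,u,\theta)$ in $H^2$ and keeps $\rho$ and $\theta$ away from zero. Proposition \ref{prop:loc} then shows that $T^\e>T_0$. Uniqueness is part of the same proposition, and the conormal estimate is Lemma \ref{lem:con}.\qed

\section{Proof of Theorem \ref{thm2}: Low Mach Number Limit}

In this section $T=T_0$, and $K$ is fixed as in Section 4. All estimates of Section 3 are therefore uniform in $\e$. In particular, by \eqref{l3} and the $H^2$ bounds, $\rho^\e$, $\theta^\e$ and $P^\e$ are equicontinuous on $\overline\Om\times[0,T]$. We first prove that the sound waves disappear.

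\begin{lemma}\label{lem:damp}
We have $q^\e\to0$ in $L^2L^2$.
\end{lemma}

\begin{proof}
Suppose not. Since $\|q^\e(t)\|\le C$, there are $\delta>0$ and a sequence $\e\to0$ for which the sets
\[
I_\e=\{t\in(\delta,T-\delta):\|q^\e(t)\|\ge\delta\}
\]
have measure at least $\delta$. The functions $F_\e=\|(a^\e,\varphi^\e)\|_{H^1}^2+\|\theta^\e\|_{H^3}^2$, extended by zero outside $(0,T)$, are bounded in $L^1(\R)$. By the weak type $(1,1)$ inequality for the maximal function, we can choose $t_\e\in I_\e$ such that
\begin{equation}\label{maxf}
\int_{|t-t_\e|<\ell}F_\e\,dt\le C\ell/\delta\qquad\text{for all }\ell>0 .
\end{equation}

We introduce the fast time $\tau=(t-t_\e)/\e$ and pass to a subsequence. The following limits hold locally in $\tau\in\R$.
\begin{itemize}
\item $(\theta^\e,p^\e,\rho^\e)\to(\theta_*,P_*,P_*/\theta_*)$ uniformly, where $\theta_*=\theta_*(x)>0$ and $P_*>0$ is constant. By \eqref{maxf}, $\theta_*\in H^3\subset C^1(\overline\Om)$.
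\item $q^\e\to q_*$ in $C_{\rm loc}(\R;L^2)$, because $q^\e$ is bounded in $H^1$ and $\pa_\tau q^\e$ in $L^2$. We have $q_*\in L^\infty(\R;H^1)$, $\int_\Om q_*\,dx=0$ and $\|q_*(0)\|\ge\delta$.
\item $(a^\e,\varphi^\e)\rightharpoonup(a_*,\varphi_*)$ in $L^2_{\rm loc}(\R;H^1_0)$, with $\int_{-\ell}^\ell\|(a_*,\varphi_*)\|_{H^1}^2\,d\tau\le C\ell/\delta$.
\item $g^\e$ and $m^\e$ converge weakly to $g_*(\tau,x)$ and $m_*(\tau)$.
\end{itemize}
By \eqref{l2}, we may pass to the limit in \eqref{D}, in $\e g_t=\dv a$, in \eqref{A} and in \eqref{B}. In the sense of distributions,
\[
a_*=-\theta_*\nabla q_*,\quad\pa_\tau g_*=\dv a_*,\quad
\varphi_*-g_*=m_*+\pa_\tau q_*,\quad P_*(c_v\varphi_*+g_*)=\kappa\Delta\theta_* .
\]
The last two identities give $\pa_\tau g_*=-c_v\pa_\tau\varphi_*$ and $c_p\pa_\tau\varphi_*=m_*'+\pa_\tau^2q_*$. Since $\dv a_*$ and $q_*$ have mean zero, it follows that $m_*'=0$. Thus
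\begin{equation}\label{wave}
\pa_\tau^2q_*=\gamma\dv(\theta_*\nabla q_*)=c_p\pa_\tau\varphi_*,\qquad\theta_*\nabla q_*=-a_* .
\end{equation}

In particular, $q_*$ solves a wave equation with the Neumann condition. On functions of mean zero, the Neumann operator $-\gamma\dv(\theta_*\nabla\,\cdot\,)$ has a discrete set of eigenvalues $\nu^2$, with $\nu>0$. The projection of $q_*$ on the corresponding eigenspace is $e^{i\nu\tau}y_\nu+e^{-i\nu\tau}\overline{y_\nu}$ for some $y_\nu$ in that space.

Fix $\nu$. Choose a Schwartz function $\chi$ such that $\int\chi(\tau)e^{i\sigma\tau}d\tau$ equals $1$ at $\sigma=\nu$ and vanishes at all the other positive and negative eigenfrequencies. Then $y_\nu=\int\chi q_*\,d\tau$, and \eqref{wave} gives
\[
\theta_*\nabla y_\nu=-\int\chi\,a_*\,d\tau\in H^1_0,\qquad\nu^2y_\nu=c_p\int\chi'\varphi_*\,d\tau\in H^1_0 .
\]
The integrals converge in $H^1_0$ by the growth bound on $(a_*,\varphi_*)$. So the extension of $y_\nu$ by zero belongs to $H^2(\R^3)$, and it satisfies $|\Delta y_\nu|\le C_\nu(|y_\nu|+|\nabla y_\nu|)$. A solution of this inequality that vanishes on an open set vanishes identically, by the unique continuation theorem \cite{Ar}. Hence $y_\nu=0$ for every $\nu$, and $q_*=0$. This contradicts $\|q_*(0)\|\ge\delta$.
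\end{proof}

\begin{lemma}\label{lem:conv}
Every sequence $\e\to0$ has a subsequence that converges, in the sense of Theorem \ref{thm2}, to a solution of \eqref{lim}, \eqref{bc}. The time averages of the limit velocity belong to $H^1_0$.
\end{lemma}

\begin{proof}
By the Aubin--Lions lemma, along a subsequence, $\theta^\e\to\theta$ uniformly and in $L^2H^2$. We may also assume that $P^\e\to P$ uniformly and $u^\e\rightharpoonup u$ in $L^8L^6$. Then $\rho^\e\to\rho=P/\theta$ uniformly, and $\theta\in\cW^{8,6}$ by Lemma \ref{lem:split}. Lemma \ref{lem:damp} and the bound in $L^2H^2$ give $q^\e\to0$ in $L^2H^1$.

\emph{Step 1: the divergence.} Eliminating $\varphi$ from \eqref{A} and \eqref{B}, we get
\[
H^\e:=\gamma g^\e+\e q^\e_t=(\gamma-1)\frac{\kappa\Delta\theta^\e+\e^2\cS^\e}{p^\e}-m^\e-\e u^\e\cdot\nabla q^\e .
\]
The left-hand side has mean zero. By \eqref{l2}, $m^\e$ therefore converges in $L^2(0,T)$, and $P$ satisfies the last equation of \eqref{lim}. It follows that $H^\e\to\gamma g$ in $L^2L^2$, where $g$ is the function in \eqref{weak}. Now
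\[
\iint|\e q^\e_t|^2=\iint\e q^\e_tH^\e-\gamma\e\int_\Om q^\e g^\e\Big|_0^T+\gamma\iint q^\e\dv a^\e .
\]
The first term tends to zero because $\e q^\e_t\rightharpoonup0$ in $L^2L^2$. The second is $O(\e)$, and the third tends to zero by Lemma \ref{lem:damp}. Hence $\e q^\e_t\to0$ and $g^\e\to g$ in $L^2L^2$.

\emph{Step 2: the velocity.} Let $(\psi^\e,\pi^\e)$ solve \eqref{stokes} with density $\rho^\e$ and $h=u^\e-u$. These solutions are bounded in $\cW^{2,2}\times L^2H^1$. Any weak limit solves \eqref{stokes} with density $\rho$ and $h=0$, so it is zero. By compactness, $\nabla\psi^\e\to0$ in $L^2L^2$ and $\psi^\e(0)\to0$ in $L^2$. Then \eqref{weak} gives
\[
\iint u^\e\cdot(u^\e-u)=-\iint g^\e\pi^\e+\int_\Om\rho_0^\e u_0^\e\cdot\psi^\e(0)+\iint\rho^\e u^\e\otimes u^\e:\nabla\psi^\e\longrightarrow0 .
\]
Thus $u^\e\to u$ in $L^2L^2$. We can now pass to the limit in \eqref{weak} and \eqref{C}, so $(u,\theta,P)$ is a solution.

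Finally, let $\chi\in C_c^1(0,T)$. The field $\int\chi u^\e\,dt\in H^1_0$ solves a stationary Stokes system with source $\int[\chi'\rho^\e u^\e-\chi\dv(\rho^\e u^\e\otimes u^\e)]\,dt$ and divergence $\int\chi g^\e\,dt$. These are bounded in $H^{-1}$ and $L^2$, respectively. The field is therefore bounded in $H^1_0$, and its limit belongs to $H^1_0$.
\end{proof}

\begin{lemma}\label{lem:uniq}
The problem \eqref{lim}, \eqref{bc} has at most one solution with given data.
\end{lemma}

\begin{proof}
Take two solutions, and denote differences by $\delta\theta=\theta_1-\theta_2$, and similarly for the other quantities. In this proof, constants may depend on the two solutions. Let $t_*\ge0$ be the last time up to which they agree, and suppose that $t_*<T$. We take all norms over $(t_*,t_*+\ell)$ with $\ell$ small. Proposition \ref{prop:max} applies there with $\rho_*=\rho_1(t_*)$. Put
\[
\mathcal D=\|\delta\theta\|_{\cW^{2,2}},\qquad\mathcal U=\|\delta u\|_{L^2L^2}.
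\]
By \eqref{emb2} and interpolation, $\|\delta\theta\|_{L^2H^{7/4}}\le C\ell^{1/8}\mathcal D$. Green's formula and the trace theorem give
\begin{equation}\label{u1}
\Big|\int_\Om\pi\,\Delta\delta\theta\Big|\le C\|\delta\theta\|_{H^{7/4}}\|\pi\|_{H^1}.
\end{equation}
Taking $\pi=1$, we get $\|\delta P'\|_{L^2}+\|\delta P\|_{L^\infty}\le C\ell^{1/8}\mathcal D$. Consequently $\|\delta\rho\|_{L^\infty L^6}\le C\mathcal D$.

The difference of the temperature equations is
\[
c_p\rho_1\delta\theta_t-\kappa\Delta\delta\theta=\delta P'-c_p\big[\delta\rho\,(\pa_t+u_2\cdot\nabla)\theta_2+\rho_1u_1\cdot\nabla\delta\theta+\rho_1\delta u\cdot\nabla\theta_2\big].
\]
Here $\nabla\theta_2$ is bounded, and $u_1$ and $(\pa_t+u_2\cdot\nabla)\theta_2$ belong to $L^8L^6$. So Proposition \ref{prop:max} and \eqref{emb2} give $\mathcal D\le C\mathcal U+C\ell^{1/8}\mathcal D$.

Next let $(\psi,\pi)$ solve \eqref{stokes} on $(t_*,t_*+\ell)$ with density $\rho_1$ and $h=\delta u$. Extend this pair by zero to later times, and in any admissible way to earlier times. Subtracting the two identities \eqref{weak}, we obtain
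\[
\mathcal U^2=-\iint\delta g\,\pi+\iint\delta\rho\,u_2\cdot\psi_t+\iint\delta(\rho u\otimes u):\nabla\psi
\le C\ell^{1/8}(\mathcal D+\mathcal U)\,\mathcal U .
\]
We used \eqref{u1} for the first term. For the others we used $u_i\in L^8L^6$ and $\|\psi_t\|_{L^2L^2}+\|\nabla\psi\|_{L^4L^3}\le C\mathcal U$. For small $\ell$ the two inequalities force $\mathcal D=\mathcal U=0$, which contradicts the choice of $t_*$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.} Lemma \ref{lem:conv} gives a solution and convergence along subsequences. By Lemma \ref{lem:uniq} the limit does not depend on the subsequence, so the whole family converges.\qed

\section{Appendix}

We prove the estimate used in Lemma \ref{lem:press}. The operator $\cA$ is the one that occurs in the Cosserat eigenvalue problem of elasticity \cite{Mi}.

\begin{lemma}\label{lem:relax}
Let $u\in C([0,T];H^2\cap H^1_0)\cap L^2H^3$, $\frac12\le P(t)\le2$ and $h\in L^2X^2$. Suppose that $Q\in C([0,T];X^2)$ solves $\e^2DQ+P\cA Q=h$ modulo constants. Then
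\[
\e\|Q\|_{L^\infty X^2}+\|Q\|_{L^2X^2}\le C\big(\e\|Q(0)\|_{X^2}+\|h\|_{L^2X^2}+\|\e^2\mathcal B\|_{L^2(0,T)}\big),
\]
where
\[
\mathcal B=\omega\|Q\|_{X^2}+\|u\|_{H^3}\|Q\|_{X^1}^{1/2}\|Q\|_{X^2}^{1/2},\qquad\omega=\|u\|_{H^2}^{1/2}\|u\|_{H^3}^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: decay of $e^{-s\cA}$.} Let $k\in\{1,2\}$, and identify $X^k$ with the complex $H^k$ functions of mean zero. For $\operatorname{Re}\zeta\le0$ and $b\in X^k$, consider the equation $(\cA-\zeta)Q=b$, and put $v=L^{-1}\nabla Q$.

If $\zeta=0$, the equation is the Stokes system
\[
-\mu\Delta v+\nabla\big(Q-(\mu+\lambda)b\big)=0,\qquad\dv v=b,\qquad v|_{\pa\Om}=0 .
\]
If $\zeta\ne0$, it is equivalent to $Q=(\dv v-b)/\zeta$ together with
\[
\mu\Delta v+(\mu+\lambda-\zeta^{-1})\nabla\dv v=-\zeta^{-1}\nabla b,\qquad v|_{\pa\Om}=0 .
\]
This system is strongly elliptic and coercive on $H^1_0$, because $\operatorname{Re}(\mu+\lambda-\zeta^{-1})>0$. In both cases there is a unique solution, with $v\in H^{k+1}$ and $Q\in X^k$. So the spectrum of the bounded operator $\cA$ on $X^k$ is a compact subset of $\{\operatorname{Re}\zeta>0\}$. Therefore, for some $c>0$,
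\begin{equation}\label{dec}
\|e^{-s\cA}\|_{X^k\to X^k}\le Ce^{-cs},\qquad s\ge0,\quad k=1,2 .
\end{equation}

\emph{Step 2: commutation with the transport.} Fix $t$. Put $v=L^{-1}\nabla Q\in H^3$ and
\[
y=u\cdot\nabla v-L^{-1}\nabla(u\cdot\nabla Q).
\]
Then $y$ vanishes on $\pa\Om$, and
\[
Ly=[L,u\cdot\nabla]v-\sum_k\pa_kQ\,\nabla u_k,\qquad
[u\cdot\nabla,\cA]Q=\dv y-\sum_{j,k}\pa_ju_k\,\pa_kv_j .
\]
By \eqref{GN}, we have $\|\nabla u\|_\infty+\|\nabla^2u\|_3\le C\omega$ and $\|\nabla v\|_\infty\le C\|Q\|_{X^1}^{1/2}\|Q\|_{X^2}^{1/2}$. Hence
\[
\|Ly\|_{H^1}+\|\nabla u\otimes\nabla v\|_{H^2}\le C\omega\big(\|v\|_{H^3}+\|Q\|_{X^2}\big)+C\|u\|_{H^3}\|\nabla v\|_\infty\le C\mathcal B .
\]
Elliptic regularity gives $\|[u\cdot\nabla,\cA]Q\|_{X^2}\le C\mathcal B$. We apply this to $e^{-\sigma\cA}Q$ in the identity
\[
[u\cdot\nabla,e^{-s\cA}]Q=-\int_0^se^{-(s-\sigma)\cA}\,[u\cdot\nabla,\cA]\,e^{-\sigma\cA}Q\,d\sigma,
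\]
which holds in $X^1$. With \eqref{dec} we obtain
\begin{equation}\label{com}
\|[u\cdot\nabla,e^{-s\cA}]Q\|_{X^2}\le Cse^{-cs}\mathcal B .
\end{equation}

\emph{Step 3: the energy estimate.} The function $Q_s=e^{-s\cA}Q$ solves
\[
\e^2DQ_s+P\cA Q_s=e^{-s\cA}h+\e^2[u\cdot\nabla,e^{-s\cA}]Q .
\]
Since $u$ vanishes on $\pa\Om$, the standard $H^2$ estimate for transport equations gives
\[
\frac d{dt}\|Q_s\|_{X^2}^2\le2(DQ_s,Q_s)_{X^2}+C\omega\|Q_s\|_{X^2}^2 .
\]
Put $\mathcal E=\int_0^\infty\|Q_s\|_{X^2}^2\,ds$. By \eqref{dec} and the boundedness of $\cA$, this quantity is equivalent to $\|Q\|_{X^2}^2$. Moreover,
\[
2\int_0^\infty(\cA Q_s,Q_s)_{X^2}\,ds=\|Q\|_{X^2}^2 .
\]
Integrating in $s$ and using \eqref{dec} and \eqref{com}, we arrive at
\[
\e^2\mathcal E'+P\|Q\|_{X^2}^2\le C\big(\|h\|_{X^2}+\e^2\mathcal B\big)\|Q\|_{X^2}.
\]
Young's inequality and integration in time complete the proof.
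\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 180 (2006).
\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{Be} H. Bessaih, Limite de mod\`eles de fluides compressibles, \emph{Portugal. Math.} 52 (1995).
\bibitem{BDGL} D. Bresch, B. Desjardins, E. Grenier, C.-K. Lin, Low Mach number limit of viscous polytropic flows: formal asymptotics in the periodic case, \emph{Stud. Appl. Math.} 109 (2002).
\bibitem{Da} R. Danchin, Density-dependent incompressible fluids in bounded domains, \emph{J. Math. Fluid Mech.} 8 (2006).
\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, \emph{Mem. Amer. Math. Soc.} 166 (2003).
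\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999).
\bibitem{DJ} Y. Ding, N. Jiang, Zero viscosity and thermal diffusivity limit of the linearized compressible Navier--Stokes--Fourier equations in the half plane, arXiv:1402.1390.
\bibitem{DJO} C. Dou, S. Jiang, Y. Ou, Low Mach number limit of full Navier--Stokes equations in a 3D bounded domain, \emph{J. Differential Equations} 258 (2015).
\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
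\bibitem{JM} N. Jiang, N. Masmoudi, On the construction of boundary layers in the incompressible limit with boundary, \emph{J. Math. Pures Appl.} 103 (2015).
\bibitem{JO} Q. Ju, Y. Ou, Low Mach number limit of Navier--Stokes equations with large temperature variations in bounded domains, \emph{J. Math. Pures Appl.} 164 (2022).
\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Springer, 1972.
\bibitem{MRS} N. Masmoudi, F. Rousset, C. Sun, Uniform regularity for the compressible Navier--Stokes system with low Mach number in domains with boundaries, \emph{J. Math. Pures Appl.} 161 (2022).
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Comm. Math. Phys.} 89 (1983).
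\bibitem{MS1} G. M\'etivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} 158 (2001).
\bibitem{MS2} G. M\'etivier, S. Schochet, Averaging theorems for conservative systems and the weakly compressible Euler equations, \emph{J. Differential Equations} 187 (2003).
\bibitem{Mi} S. G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, \emph{Russian Math. Surveys} 28 (1973).
\bibitem{Ro} N. Rott, Damped and thermally driven acoustic oscillations in wide and narrow tubes, \emph{Z. Angew. Math. Phys.} 20 (1969).
\bibitem{Su} C. Sun, Uniform regularity in the low Mach number and inviscid limits for the full Navier--Stokes system in domains with boundaries, preprint, 2022.
\bibitem{VZ} A. Valli, W. M. Zaj\c{a}czkowski, Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case, \emph{Comm. Math. Phys.} 103 (1986).
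\bibitem{WWZ} C. Wang, Y. Wang, Z. Zhang, Zero-viscosity limit of the compressible Navier--Stokes equations in the analytic setting, arXiv:2305.09393.
\bibitem{Wa} Y. Wang, Uniform regularity and vanishing dissipation limit for the full compressible Navier--Stokes system in three dimensional bounded domain, \emph{Arch. Ration. Mech. Anal.} 221 (2016).
\end{thebibliography}

\end{document}
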